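\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\var}{\mathrm{var}}

\title{Long memory stochastic volatility with infinite variance:\\
partial sums and sample covariances\\ for arbitrary tails and leverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all the limit laws of partial sums of a long memory stochastic volatility model with infinite variance. The volatility function, the leverage and the tails are arbitrary. We characterize the normalizations which make the sums tight. Under each of them, the partial sum process behaves like the sum of two independent terms: the partial sum process of an i.i.d.\ sequence with the same marginal law, and an explicit polynomial in the underlying Gaussian process. This extends the dichotomy of Kulik and Soulier to every stable domain of attraction and settles its boundary case. We obtain a similar decomposition for sample covariances, where large values may cluster. It shows that leverage can change the rate of convergence even when the limit is stable.
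\end{abstract}

\section{Introduction}

Series of financial returns commonly display slowly decaying correlations of their absolute values, heavy tails, and an influence of each return on later volatility, called leverage. All three can be reproduced by the model $Y_i=\sigma(X_i)Z_i$, where $\{X_i\}$ is a Gaussian moving average and $\{Z_i\}$ is an i.i.d.\ noise which may depend on the innovations of $\{X_i\}$; see \cite{BCL,Nelson} for its origins. Heavy tails push the partial sums towards a stable process, and long memory pushes them towards a Hermite process. The problem is to describe the outcome.

Stable limits under weak dependence were obtained by Davis and Mikosch \cite{DM}. Long memory and leverage were treated by Kulik and Soulier \cite{KS}. They assume that $Z_0$ is regularly varying with tail index $\alpha$, that $\E|Z_0|^\alpha=\infty$, and that $\sigma$ is continuous with a moment of order larger than $2\alpha$. For $p<\alpha<2p$, they prove that the sums of $|Y_i|^p$ have a stable limit if $1-\tau(1-H)<p/\alpha$ and a Hermite limit under the opposite strict inequality. Here $H$ is the Hurst index and $\tau$ is the Hermite rank of $\sigma^p$. The case of equality is left out, as are $p=\alpha$ and $p=\alpha/2$. For sample covariances with leverage, they also require $\sigma$ to be exponential or subadditive, and the leverage to leave the tail of the noise unchanged up to a constant. A dichotomy of the same kind holds for the tail empirical process \cite{BIK}.

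The other result closest to ours is that of Sly and Heyde \cite{SH}. It concerns a function $f(X_i)$ of one Gaussian variable, with regularly varying tails of index less than $2$, when the moving average has regularly varying coefficients. They include the boundary case, where the limit is the sum of a stable process and an independent Hermite process. For finite variance, the functional Breuer--Major theorem has recently been proved without additional moments \cite{MPZ,MZ,BH}, and \cite{BH} asks for the limits under infinite variance.

Our first aim is to remove all assumptions on the tails, on $\sigma$ and on the leverage. Let $g$ be any function such that $g(Y_0)$ has infinite variance. Theorem~\ref{thm:main} characterizes the normalizations $a_n$ which make the centred sums of $g(Y_i)$ tight, and shows that at any such scale
\[
 \sum_{i\le nt}g(Y_i)\quad\text{behaves like}\quad
 \sum_{i\le nt}W_i^*+\sum_{k=1}^{q-1}\frac{J_k(a_n)}{k!}\sum_{i\le nt}H_k(X_i).
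\]
The $W_i^*$ are i.i.d.\ copies of $g(Y_0)$, independent of $\{X_i\}$, and the $J_k(a_n)$ are truncated Hermite coefficients. The theorem covers long memory and short memory, except for first order autoregressions, for which it can fail. In a stable domain of attraction it gives Theorem~\ref{thm:stable}, which contains the partial sum limits of \cite{KS} and \cite{SH}. The index may be anywhere in $(0,2]$, and the heavy tails may come from the noise, from the volatility or from both.

Our second aim is a corresponding result for sample covariances, Theorem~\ref{thm:cov}. It requires only a moment of order larger than one. Products may cluster, and the i.i.d.\ sum is then a sum of cluster totals. The theorem applies, for instance, to Student noise tied to the volatility by a Gaussian copula, which is outside the scope of \cite{KS}. In that model the stable rate depends on the leverage and on the lag.

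Several ideas in the proofs are borrowed. Conditioning on the distant past in order to use hypercontractivity comes from \cite{SH}, and the resulting gain of moments is used for tightness in \cite{MPZ}. Writing a L\'evy exponent as a difference between two consecutive sums goes back to \cite{JK,BJMW}, and the description of stable limits through clusters to \cite{DH}. Our proof of independence rests on the opposition between noise sensitivity and noise stability \cite{BKS}. Ranks defined by derivatives of a shifted mean are used in \cite{HH}.

Section~\ref{sec:model} gives the assumptions and a lemma on joint exceedances. Section~\ref{sec:dec} states a decoupling theorem for triangular arrays, which is applied to partial sums in Section~\ref{sec:sums} and to sample covariances in Section~\ref{sec:cov}. The proofs are in Section~\ref{sec:proofs}, and the Appendix collects the Gaussian tools.

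\subsection*{Conventions}
The space $\mathcal D$ of c\`adl\`ag functions on $[0,1]$ carries the $J_1$ topology, and $\Rightarrow$ is convergence in distribution. We write $A_n\simeq B_n$ if both sequences are tight and if, whenever one of them converges in distribution along a subsequence, the other has the same limit along it. For $x\in\mathbb R^d$, $|x|$ is the maximum norm and $\tr x=|x|\wedge1$. The truncation $\chi(x)$ replaces by $0$ each coordinate of modulus larger than $1$. Constants $C$ do not depend on $n$.

\section{Model description, assumptions and joint exceedances}\label{sec:model}

The following assumption holds in the whole paper.

\begin{assumption}\label{ass:model}
The vectors $(Z_i,\eta_i)$, $i\in\mathbb Z$, are i.i.d.\ and $\eta_0$ is standard Gaussian. The function $\sigma$ is Borel and
\[
 X_i=\sum_{j\ge1}c_j\eta_{i-j},\qquad \sum_{j\ge1}c_j^2=1,\qquad Y_i=\sigma(X_i)Z_i .
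\]
The covariances $\rho_n=\E[X_0X_n]$ are either absolutely summable (short memory), or satisfy $\rho_n=n^{2H-2}\ell(n)$ with $1/2<H<1$ and $\ell$ slowly varying (long memory).
\end{assumption}

There is no leverage if $Z_0$ and $\eta_0$ are independent. We fix an integer $q\ge2$ such that $\sum_n|\rho_n|^q<\infty$, and we set $\delta=1/(8q)$ and $\sigma_i=|\sigma(X_i)|$. With $H_k$ the $k$-th Hermite polynomial, define
\[
 T_{n,k}(t)=\sum_{i=1}^{[nt]}H_k(X_i),\qquad d_{n,k}^2=n\sum_{|j|<n}|\rho_j|^k .
\]
If $d_{n,k}/\sqrt n\to\infty$, then $T_{n,k}/d_{n,k}\Rightarrow\mathcal R_k$, which is a multiple of a Hermite process or, when $k(1-H)=1/2$, of a Brownian motion (Appendix~\ref{app:limits}).

We call $\{X_i\}$ \emph{exceptional} if $X_k=\phi X_0+c_k\eta_0$ for some $k\ge1$ and $\phi\in\mathbb R$. This means that it is a first order autoregression, possibly seasonal, in the noise $\{\eta_i\}$.

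\subsection{Windows}
By means of a conditional quantile function, we write $Z_i=z(\eta_i,\zeta_i)$, where $\{\zeta_i\}$ is a standard Gaussian white noise independent of $\{\eta_i\}$. Let $\xi_i=(\eta_i,\zeta_i)$ and let $\F_i$ be generated by $\xi_j$, $j\le i$. If $f$ is a function of the sequence $\{\xi_j\}$, then $f_i$ denotes its shift by $i$ time units.

A \emph{window} is a linear space spanned by finitely many Gaussian variables, each a finite linear combination of coordinates of the vectors $\xi_i$ and $\sum_jc_j\xi_{i-j}$. A function of $Y_0,\dots,Y_h$ is measurable with respect to the window spanned by $X_i,\eta_i,\zeta_i$, $0\le i\le h$. Our arguments about windows remain valid if $\xi_i$ has more than two coordinates.

Let $\Pi_k$ be the projection on the $k$-th Wiener chaos of $\{\xi_i\}$, and let $\Pi=\Pi_1+\dots+\Pi_{q-1}$. These operators are defined on $L^r$ for every $r>1$. A \emph{polynomial} of degree at most $k$ is an element of the sum of the chaoses of orders $0,\dots,k$.

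\subsection{Joint exceedances}
Let $U_n$ be random vectors in $\mathbb R^d$, measurable with respect to one fixed window, with shifts $U_{n,i}$. We shall assume that
\begin{equation}\label{eq:A}
 \sup_n\, n\E\tr{U_n}^2<\infty\qquad\text{and}\qquad \sqrt n\,U_n\to0\ \text{ in probability}.
\end{equation}
If $U_n=W/a_n$ and $\E W^2=\infty$, the first condition implies the second. Indeed, it forces $a_n\to\infty$, and then $Ca_n^2/n\ge\E[W^2\wedge a_n^2]\to\infty$. This is the only way in which infinite variance is used. Consider the condition
\begin{equation}\tag{$D_m$}
 \lim_{n\to\infty}n\E[\tr{U_{n,0}}\tr{U_{n,j}}]=0\qquad\text{for every }j\ge m .
\end{equation}
For regularly varying tails of index less than $2$ and the usual normalization, Karamata's theorem and the Cauchy--Schwarz inequality show that $(D_m)$ is equivalent to $n\PP(|U_{n,0}|>\epsilon,|U_{n,j}|>\epsilon)\to0$ for all $\epsilon>0$ and $j\ge m$.

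\begin{lem}\label{lem:joint}
Assume \eqref{eq:A}.
\begin{enumerate}[(i)]
\item Condition $(D_m)$ holds for all large $m$.
\item If $U_n$ is a function of $Y_0$ and $\{X_i\}$ is not exceptional, then $(D_1)$ holds.
\item Under long memory, the variables $X_i,\eta_i,\zeta_i$, $i\in\mathbb Z$, are linearly independent. In particular $\{X_i\}$ is not exceptional. If moreover $U_n$ is a function of $Y_0,\dots,Y_h$, then $(D_{h+1})$ holds.
\end{enumerate}
\end{lem}

\section{Decoupling}\label{sec:dec}

Let $\Sigma_l=U_{n,1}+\dots+U_{n,l}$, with $\Sigma_0=0$, and define
\begin{gather*}
 R_n(t)=\sum_{i=1}^{[nt]}\Pi\chi(U_{n,i}),\qquad
 L_n(t)=\sum_{i=1}^{[nt]}\{U_{n,i}-\E\chi(U_n)\}-R_n(t),\\
 \Psi_{n,m}(\theta)=n\E\big[e^{\ii\theta\cdot\Sigma_m}-e^{\ii\theta\cdot\Sigma_{m-1}}-\ii\theta\cdot\chi(U_n)\big].
\end{gather*}
The function $\Psi_{n,1}$ is the usual L\'evy exponent associated with a sum of $n$ independent copies of $U_n$. The next theorem says that $L_n$ has asymptotically independent increments and is asymptotically independent of every polynomial.

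\begin{thm}\label{thm:dec}
Assume \eqref{eq:A} and $(D_m)$.
\begin{enumerate}[(i)]
\item For each $\theta$, $\Psi_{n,m}(\theta)$ is bounded. Let $0=t_0<\dots<t_l\le1$ and $\theta_1,\dots,\theta_l\in\mathbb R^d$. Let $Q_n$ be real polynomials of bounded degree, bounded in $L^2$. Then
\[
 \E\exp\Big(\ii Q_n+\ii\sum_{j=1}^l\theta_j\cdot\{L_n(t_j)-L_n(t_{j-1})\}\Big)
 =\E[e^{\ii Q_n}]\exp\Big(\sum_{j=1}^l(t_j-t_{j-1})\Psi_{n,m}(\theta_j)\Big)+o(1).
\]
\item The sequence $L_n$ is tight in $\mathcal D$ if $m=1$ and
\begin{equation}\label{eq:B}
 \lim_{K\to\infty}\limsup_{n\to\infty}\,n\PP(|U_n|>K)=0 .
\end{equation}
\end{enumerate}
\end{thm}

\section{Partial sums}\label{sec:sums}

Let $g$ be a Borel function and $W=g(Y_0)$. Let $\{W_i^*\}$ be i.i.d.\ copies of $W$, independent of $\{X_i\}$. Given $a_n>0$, set $J_k(a)=\E[W\ind{|W|\le a}H_k(X_0)]$ and
\[
 S_n(t)=\sum_{i=1}^{[nt]}g(Y_i),\qquad S_n^*(t)=\sum_{i=1}^{[nt]}W_i^*,\qquad
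 P_n=\sum_{k=1}^{q-1}\frac{J_k(a_n)}{k!}\,T_{n,k}.
\]

\begin{thm}\label{thm:main}
Assume that $\E W^2=\infty$ and that $\{X_i\}$ has long memory or, more generally, is not exceptional. Let $a_n>0$ and $\mu_n\in\mathbb R$ be arbitrary.
\begin{enumerate}[(i)]
\item The sequence $a_n^{-1}\{S_n(1)-n\mu_n\}$ is tight if and only if $a_n^{-1}\{S_n^*(1)-n\mu_n\}$ is tight and $\var(P_n(1))=O(a_n^2)$.
\item In that case, in $\mathcal D$,
\[
 a_n^{-1}\big(S_n-[n\,\cdot]\mu_n\big)\simeq a_n^{-1}\big(S_n^*+P_n-[n\,\cdot]\mu_n\big).
\]
\end{enumerate}
\end{thm}

The right-hand side does not depend on the leverage. Suppose now that $W$ is in the domain of attraction of a $\kappa$-stable law, $0<\kappa\le2$. Choose $a_n$ and $\mu_n$, with $\mu_n=\E W$ if $\kappa>1$, so that
\[
 a_n^{-1}(S_n^*-[n\,\cdot]\mu_n)\Rightarrow L,
\]
where $L$ is a nondegenerate $\kappa$-stable L\'evy process. Whenever $W$ has a moment of order larger than one, let $J_k=\E[WH_k(X_0)]$ and $\tau=\inf\{k\ge1:J_k\ne0\}$.

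\begin{thm}\label{thm:stable}
Let the assumptions of Theorem~\ref{thm:main} hold, with $W$ in a $\kappa$-stable domain of attraction.
\begin{enumerate}[(i)]
\item If $\kappa\le1$, or $\tau=\infty$, or $d_{n,\tau}/a_n\to0$, then $a_n^{-1}(S_n-[n\,\cdot]\mu_n)\Rightarrow L$.
\item If $\kappa>1$ and $d_{n,\tau}/a_n\to\lambda\in(0,\infty)$, then
\[
 a_n^{-1}(S_n-[n\,\cdot]\E W)\Rightarrow L+\lambda\frac{J_\tau}{\tau!}\mathcal R_\tau ,
\]
where $L$ and $\mathcal R_\tau$ are independent.
\item If $\kappa>1$ and $d_{n,\tau}/a_n\to\infty$, then $d_{n,\tau}^{-1}(S_n-[n\,\cdot]\E W)\Rightarrow(J_\tau/\tau!)\mathcal R_\tau$.
\end{enumerate}
\end{thm}

Short memory always falls under (i). Under long memory, $a_n$ and $d_{n,\tau}$ are regularly varying with indices $1/\kappa$ and $\max\{1/2,1-\tau(1-H)\}$. For $g(y)=|y|^p$ and $Z_0$ regularly varying with index $\alpha$, Breiman's lemma shows that a moment of $\sigma_0$ of any order larger than $\alpha$ suffices. Then $\kappa=\alpha/p$, and every $p$ giving infinite variance is covered. The choice $Z_i=1$ gives the setting of \cite{SH}.

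\begin{rem}
Theorem~\ref{thm:stable} also holds for exceptional processes, provided that $W/a_n$ satisfies $(D_1)$; the proof is the same. This is the case under the assumptions of \cite[Section~4]{KS}, since there $\PP(\sigma_0>x)=o(\PP(|Y_0|>x))$, and for $j\ge1$
\[
 \PP(|Y_0|>x,|Y_j|>x)\le\PP(|Y_0|>x)\PP(|Z_0|>K)+\PP(\sigma_0>x/K).
\]
\end{rem}

\begin{example}
Exceptional processes cannot simply be admitted in Theorem~\ref{thm:main}. Take $X_i=\eta_{i-1}$. Let $b(x)$ be the number whose decimal digits are the binary digits of $\PP(\eta_0\le x)$, and put $\sigma=e^{b}$ and $Z_i=e^{2b(\eta_i)}$. Then $Y_i$ determines $(\eta_{i-1},\eta_i)$. Hence, for any Borel $f$, there is a Borel $g$ with $g(Y_i)=f(\eta_i)-f(\eta_{i-1})$. If $f(\eta_0)$ has infinite variance, so does $W$. Yet $S_n(1)$ is tight, while $S_n^*(1)$ is not.
\end{example}

\section{Sample covariances}\label{sec:cov}

Let $W_i=g(Y_i)$ have mean $\mu$, and let $\bar W_n=n^{-1}\sum_{i=1}^nW_i$. For $1\le s\le h$, define
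\[
 V_{i,s}=(W_i-\mu)(W_{i+s}-\mu),\qquad\gamma(s)=\E V_{0,s},\qquad
 \hat\gamma_n(s)=\frac1n\sum_{i=1}^n(W_i-\bar W_n)(W_{i+s}-\bar W_n).
\]

\begin{assumption}\label{ass:cov}
There is $r\in(1,2)$ such that, with $\varphi(x)=x^2\wedge x^r$, for $1\le s\le h$,
\[
 \E V_{0,s}^2=\infty,\qquad \sup_n\,n\E\,\varphi\big(\{|W_0|+|V_{0,s}|\}/b_{n,s}\big)<\infty .
\]
\end{assumption}

The second condition only concerns the choice of the normalizing constants $b_{n,s}>0$. Such constants exist as soon as $W_0$ and $V_{0,s}$ are in $L^r$.

The vectors $U_{n,i}=(V_{i,s}/b_{n,s})_{1\le s\le h}$ satisfy \eqref{eq:A}. Fix any $m$ for which $(D_m)$ holds; under long memory one may take $m=h+1$. Define the total of a cluster whose largest term is at time $0$ by
\[
 \tilde U_n=\Big(\sum_{|j|<m}U_{n,j}\Big)\,
 \mathbf 1\big\{|U_{n,j}|<|U_{n,0}|\text{ for }-m<j<0,\ \ |U_{n,j}|\le|U_{n,0}|\text{ for }0<j<m\big\}.
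\]
Thus $\tilde U_n=U_{n,0}$ if $m=1$. Let $\tilde U^*_{n,i}$ be i.i.d.\ copies of $\tilde U_n$, independent of $\{X_i\}$.

Under long memory, the function
\[
 \Lambda_s(u,v)=\E\big[\{g(\sigma(X_0+u)Z_0)-\mu\}\{g(\sigma(X_s+v)Z_s)-\mu\}\big]
\]
is analytic, as will be seen in the proof. Let $\tau_s\le\infty$ be the lowest degree of a nonconstant term in its Taylor series. If
\begin{equation}\label{eq:R}
 \{X_{i+1}-X_i\}\text{ has a bounded spectral density},
\end{equation}
we use instead the series of $\Lambda_s(u,u)$, which may give a larger $\tau_s$. Condition \eqref{eq:R} holds if $\sum_j|c_{j+1}-c_j|<\infty$, for instance for FARIMA processes. In either case, $\lambda_s$ denotes the coefficient of $u^{\tau_s}$ in $\Lambda_s(u,u)$. We write $T_{n,k}$ for $T_{n,k}(1)$ in this section.

\begin{thm}\label{thm:cov}
Let Assumption~\ref{ass:cov} hold. Under long memory, for $1\le s\le h$,
\begin{equation}\label{eq:cov}
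 n\{\hat\gamma_n(s)-\gamma(s)\}=b_{n,s}\mathcal L_{n,s}+\lambda_sT_{n,\tau_s}
 -\frac1n\Big(\frac{J_\tau}{\tau!}T_{n,\tau}\Big)^2+o_P\big(d_{n,\tau_s}+d_{n,\tau}^2/n\big),
\end{equation}
where terms involving an infinite rank are omitted. Under short memory, \eqref{eq:cov} holds with only the first term on the right. In both cases the vectors $\mathcal L_n=(\mathcal L_{n,s})_{s\le h}$ satisfy, for every $K$,
\[
 \Big(\mathcal L_n,\ (T_{n,k}/d_{n,k})_{k\le K}\Big)\simeq
 \Big(\sum_{i=1}^n\{\tilde U^*_{n,i}-\E\tilde U_n\},\ (T_{n,k}/d_{n,k})_{k\le K}\Big).
\]
\end{thm}

Thus $\mathcal L_n$ converges if and only if an explicit sum of i.i.d.\ vectors does. The third term in \eqref{eq:cov} is familiar from the Gaussian case \cite{Hosking}. Unlike Theorem~\ref{thm:main}, this result does not characterize all the normalizations that give tightness. We now give conditions under which there are no clusters.

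\begin{cor}\label{cor:cov}
Let $g(y)=|y|^p$, or $g(y)=y$ and $p=1$, and let $p<\alpha<2p$. Assume that $|Z_0|$ has a regularly varying tail of index $\alpha$ and that $\sigma_0$ has a moment of order larger than $4\alpha$ ($2\alpha$ if there is no leverage). For $1\le s\le h$, assume that $g(Y_0)g(Y_s)$ has balanced regularly varying tails of index $\alpha/p$, and that
\begin{equation}\label{eq:prod}
 \PP(|Z_0|>x)+\PP(|Y_0|\sigma_s>x)=o\big(\PP(|Y_0Y_s|>x)\big).
\end{equation}
Choose $b_{n,s}$ so that $n\PP(|Y_0Y_s|^p>b_{n,s})\to1$. Then Theorem~\ref{thm:cov} applies with $m=1$, and $\mathcal L_n$ converges to a vector of independent $\alpha/p$-stable variables.
\end{cor}

Put $\tau^*=\min(\tau_s,2\tau)$. Under long memory, $\hat\gamma_n(s)$ then has a stable limit if $1-\tau^*(1-H)<p/\alpha$. Under the opposite strict inequality, the limit at scale $\rho_n^{\tau^*/2}$ is given by the two polynomial terms of \eqref{eq:cov}. When $d_{n,\tau^*}/b_{n,s}$ has a positive finite limit, the stable and polynomial parts add up and are independent.

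The hypotheses of \cite[Section~5]{KS} imply \eqref{eq:prod}: they make $Y_0Y_s$ tail equivalent to $Z_0Z_1$, and bound the tail of $|Y_0|\sigma_s$ by a multiple of that of $|Z_0|$. For $g(y)=|y|^p$ and any $\sigma$, it is also enough that $|Y_0|\sigma_s$ be regularly varying with index $\alpha$ and that $\E(|Y_0|\sigma_s)^\alpha=\E|Z_0|^\alpha=\infty$. Indeed, its product with the independent variable $|Z_s|$ is then regularly varying \cite[p.~245]{EG}, and \eqref{eq:prod} follows from Fatou's lemma.

\begin{example}
Let $\sigma=\exp$ and $g(y)=|y|^p$. Let $Z_0=z(N)$ have the Student law with $\alpha\in(p,2p)$ degrees of freedom, where $z$ is increasing and $(N,\eta_0)$ is a standard Gaussian pair with correlation $\varrho$. Suppose that $\nu=|\varrho c_s|>0$. By symmetry, $|Y_0|\sigma_s$ is distributed as $|z(N)|e^{\nu N}$ times an independent lognormal variable.

Let $u>0$ solve $z(u)e^{\nu u}=x$. Since $\PP(N>u)\sim Cz(u)^{-\alpha}$, we have $u^2/2=\alpha\log x-\alpha\nu u+O(\log u)$, that is, $u=\sqrt{2\alpha\log x}-\alpha\nu+o(1)$. Negative values of $N$ contribute only $O(x^{-\alpha})$ to the tail. By Breiman's lemma,
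\[
 \PP(|Y_0|\sigma_s>x)\sim Cx^{-\alpha}\exp\big(\alpha\nu\sqrt{2\alpha\log x}\big).
\]
Hence Corollary~\ref{cor:cov} applies. The tail of $|Y_0Y_s|$ is of order $x^{-\alpha}\int_0^xy^{\alpha-1}\PP(|Y_0|\sigma_s>y)\,\mathrm dy$, which gives
\[
 b_{n,s}^{1/p}\asymp n^{1/\alpha}(\log n)^{1/(2\alpha)}\exp\big(|\varrho c_s|\sqrt{2\log n}\big).
\]
Without leverage the order is $(n\log n)^{1/\alpha}$. So the equality of the stable rates with and without leverage, found in \cite{KS}, does not extend to this model.
\end{example}

\begin{example}
For $\sigma=\exp$, $g(y)=|y|^p$ and any leverage,
\[
 \Lambda_s(u,u)=e^{2pu}\E[W_0W_s]-2e^{pu}\mu^2+\mu^2 .
\]
If $\gamma(s)\ne0$, then $\tau_s=1$ and $\lambda_s=2p\gamma(s)$. For the uncentred products, the coefficient would be $2p\E[W_0W_s]$. Thus subtracting the sample mean changes the limit when long memory dominates.
\end{example}

\section{Proofs}\label{sec:proofs}

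We shall use two elementary facts. Under \eqref{eq:A}, $\sqrt n\tr{U_n}$ is bounded in $L^2$ and tends to $0$ in probability. Therefore
\begin{equation}\label{eq:weak}
 \sqrt n\,\|\tr{U_n}\|_r\to0\qquad\text{for every }r<2 .
\end{equation}
Also, for a variable $f$ depending on $n$,
\begin{equation}\label{eq:rare}
 |f|\le C\ \text{ and }\ \E|f|\le C/n\qquad\text{imply}\qquad\|f\|_{1+\delta}\le Cn^{-1+\delta}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:joint}]
Suppose that the window and its shift by $j$ intersect only in $0$. Being finite dimensional, they have a maximal correlation $\vartheta_j<1$. By \eqref{eq:G2} and \eqref{eq:weak},
\[
 n\E[\tr{U_{n,0}}\tr{U_{n,j}}]\le n\|\tr{U_n}\|_{1+\vartheta_j}^2\to0 .
\]
Since $\vartheta_j\to0$ by \eqref{eq:lq}, this proves (i).

For (ii), use the window spanned by $X_0,\eta_0,\zeta_0$. A nonzero element common to it and to its shift by $j\ge1$ is $\F_0$-measurable, hence a multiple of $X_j$. Then $X_j$ is a combination of $X_0$ and $\eta_0$, so the process is exceptional.

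For (iii), suppose that a nontrivial finite combination $\sum_la_lX_l$ equals a finite combination of noise variables. Taking the covariance with $X_{-n}$ gives $\sum_la_l\rho_{n+l}=0$ for large $n$. A solution of such a recurrence which tends to $0$ does so geometrically, and this contradicts long memory. The last assertion follows from linear independence and the first paragraph.
\end{proof}

Write $\E_mf=\E[f\mid\F_{-m}]$.

\begin{lem}\label{lem:red}
Let $\mathcal E$ be a window of $\F_0$-measurable variables, and let $m$ be large enough. For every bounded $\mathcal E$-measurable $f$, the variable $\E_mf$ is measurable with respect to a window depending only on $\mathcal E$ and $m$. Moreover,
\begin{gather}
 \|\E_mf\|_2\le\|f\|_{1+\delta},\label{eq:hyp}\\
 \Big\|\max_{N\le n}\Big|\sum_{i=1}^N(\E_mf-\E f-\Pi f)_i\Big|\Big\|_2\le C\sqrt n\,\|f\|_{3/2},\label{eq:red}
\end{gather}
where $C$ does not depend on $f$.
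\end{lem}

\begin{proof}
Conditioning on $\F_{-m}$ removes finitely many terms from each moving average. Hence $\E_m\mathcal E$ is a window, and $\E_mf$ is measurable with respect to it. The maximal correlation $\vartheta$ between $\mathcal E$ and the span of $\xi_j$, $j\le-m$, tends to $0$ as $m\to\infty$. Take $m$ so large that $\vartheta^2\le\delta\le1/16$. Then \eqref{eq:hyp} follows from \eqref{eq:G2}. Next,
\[
 \E_mf-\E f-\Pi f=\sum_{k\ge q}\E_m\Pi_kf-(\Pi f-\E_m\Pi f).
\]
The variable $\E_m\Pi_kf$ lies in the $k$-th chaos, and its $L^2$ norm is at most $(\sqrt2\vartheta)^k\|f\|_{3/2}$ by \eqref{eq:G1} and \eqref{eq:G2}. By \eqref{eq:V2} and \eqref{eq:G1}, for $k\ge q$ the sum of $N$ of its shifts has $L^4$ norm at most $C(\sqrt6\vartheta)^k\sqrt N\|f\|_{3/2}$. Summing over $k$ and using \eqref{eq:chain} bounds the first part. The shifts of $\Pi f-\E_m\Pi f$ are martingale differences along each residue class modulo $m$. Doob's inequality and \eqref{eq:G1} bound the second part.
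\end{proof}

\subsection{Proof of Theorem~\ref{thm:dec}}
We drop the index $n$ from $U_{n,i}$ and from the variables built from it. After shifting the filtration, we may assume that the window is $\F_0$-measurable. By stationarity and $(D_m)$,
\begin{equation}\label{eq:m}
 \Psi_{n,m+1}(\theta)-\Psi_{n,m}(\theta)
 =n\E\big[(e^{\ii\theta\cdot U_0}-1)e^{\ii\theta\cdot\Sigma_{m-1}}(e^{\ii\theta\cdot U_m}-1)\big]\to0 .
\end{equation}
So we may increase $m$ until Lemma~\ref{lem:red} applies.

\subsubsection*{First step: conditional centring}
Put $w=\E_m\chi(U)$, $D=\chi(U)-w$ and $y=\tr U+|w|\le2$. By \eqref{eq:hyp} and \eqref{eq:weak}, $n\E|w|^2\to0$. Hence
\begin{equation}\label{eq:y}
 \E y^2\le C/n,\qquad \E[y_0y_j]=o(1/n)\quad(j\ge m).
\end{equation}
By \eqref{eq:red} and \eqref{eq:weak}, $L_n$ is within uniform distance $o_P(1)$ of
\[
 \tilde L_n(t)=\sum_{i=1}^{[nt]}(U_i-w_i).
\]
Fix $\theta$, set $v_i=\theta\cdot(U_i-w_i)$, and define
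\[
 \phi_k=\big(e^{\ii(v_{k-m+1}+\dots+v_{k-1})}-1\big)(e^{\ii v_k}-1)+\big(e^{\ii v_k}-1-\ii\theta\cdot D_k\big).
\]
We have $|e^{\ii v_j}-1|\le Cy_j$. The last bracket is at most $Cy_k^2$ in modulus, as one sees by separating the cases $|U_k|\le1$ and $|U_k|>1$. Therefore
\begin{equation}\label{eq:phi}
 |\phi_k|\le Cy_k(y_{k-m+1}+\dots+y_k),\qquad\E|\phi|\le C/n .
\end{equation}
If every $w_j$ is replaced by $0$, then $\phi_k$ changes by at most $C(\sum_jy_j)(\sum_j|w_j|)$, with $k-m<j\le k$, and its mean becomes $\Psi_{n,m}(\theta)/n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:psi}
 n\E\phi=\Psi_{n,m}(\theta)+o(1).
\end{equation}
In particular $\Psi_{n,m}(\theta)$ is bounded.

\subsubsection*{Second step: proof of (i) when $Q_n=0$}
Let $a=[nt_{j-1}]$ and $b=[nt_j]$. Let $\Xi$ be $\F_a$-measurable with $|\Xi|\le1$, and put $\Phi_k=\Xi\exp(\ii\sum_{a<i\le k}v_i)$. The $D_i$ are centred and uncorrelated at lags $m$ or more. Also, $v_i=\theta\cdot D_i$ outside an event of probability at most $C/n$. Consequently
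\begin{equation}\label{eq:cont}
 \|\Phi_k-\Phi_{k'}\|_2\le C\sqrt{|k-k'|/n}.
\end{equation}
The variable $\phi_0$ is measurable with respect to a fixed window in $\F_0$. By \eqref{eq:hyp}, \eqref{eq:rare} and \eqref{eq:phi}, there is a fixed $m'\ge m$ such that $\bar\phi=\E_{m'}\phi-\E\phi$ satisfies $\|\bar\phi\|_2\le Cn^{-1+\delta}$.

Let $k\ge a+m'$. We have $\Phi_k-\Phi_{k-1}=\Phi_{k-m}(\phi_k+\ii\theta\cdot D_k)$ and $\E[D_k\mid\F_{k-m}]=0$. Moreover, by \eqref{eq:y} and \eqref{eq:phi},
\[
 \E|(\Phi_{k-m}-\Phi_{k-m'})\phi_k|\le C\sum_{i=m}^{m'-1}\E[y_{k-i}y_k]=o(1/n).
\]
Conditioning on $\F_{k-m'}$, we obtain, uniformly in $k$,
\begin{equation}\label{eq:rec}
 \E\Phi_k-\E\Phi_{k-1}=\E\phi\;\E\Phi_{k-m'}+\E[\Phi_{k-m'}\bar\phi_k]+o(1/n).
\end{equation}
To sum the middle terms over $a+m'\le k\le N$, where $N\le b$, cut this range into $O(\sqrt n)$ blocks of length at most $B=\lceil\sqrt n\rceil$. In each block, replace $\Phi_{k-m'}$ by its value at the first index of the block. By \eqref{eq:V1} and \eqref{eq:cont}, one block contributes at most
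\[
 C\big(B^{1-4\delta}+B\sqrt{B/n}\big)n^{-1+\delta}.
\]
The total is $O(n^{-\delta}+n^{\delta-1/4})=o(1)$. Since $\E\phi=O(1/n)$, \eqref{eq:rec} and \eqref{eq:cont} now give
\[
 \E\Phi_N=\E\Xi+\E\phi\sum_{k=a}^{N-1}\E\Phi_k+o(1),
\]
uniformly in $a\le N\le b$. By the discrete Gronwall inequality and \eqref{eq:psi},
\[
 \E\Phi_b=(1+\E\phi)^{b-a}\,\E\Xi+o(1)=e^{(t_j-t_{j-1})\Psi_{n,m}(\theta)}\,\E\Xi+o(1).
\]
Take for $\Xi$ the exponential of the earlier increments of $\tilde L_n$. Induction on $j$ proves (i) for $Q_n=0$.

\subsubsection*{Third step: independence from polynomials}
Let $\{\xi_i''\}$ be an independent copy of $\{\xi_i\}$, and put $\xi_i'=(\xi_i+\sqrt3\,\xi_i'')/2$. A prime will mark a variable computed from $\{\xi'_i\}$. The pair $(U,U')$ is measurable with respect to a window of the enlarged noise $(\xi_i,\xi_i'')$ and satisfies \eqref{eq:A}. By Lemma~\ref{lem:joint}(i), the second step applies to it when $m$ is large.

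The Gaussian spaces of $\{\xi_i\}$ and $\{\xi_i'\}$ have maximal correlation $1/2$. By \eqref{eq:G2} and \eqref{eq:weak}, for all $i$ and $j$,
\[
 n\E[\tr{U_i}\tr{U'_j}]\le n\|\tr U\|_{3/2}^2\to0 .
\]
Using $xx'-1=(x-1)+(x'-1)+(x-1)(x'-1)$, we see that the exponent of the pair at $(\theta,-\theta)$ is $\Psi_{n,m}(\theta)+\overline{\Psi_{n,m}(\theta)}+o(1)$.

Let $G_n=\exp(\ii\sum_j\theta_j\cdot\{L_n(t_j)-L_n(t_{j-1})\})$. The second step and Mehler's formula \eqref{eq:G3} yield
\[
 \sum_{k\ge1}2^{-k}\|\Pi_kG_n\|_2^2=\E[G_n\overline{G_n'}]-|\E G_n|^2\to0 .
\]
Thus $\Pi_kG_n\to0$ in $L^2$ for each $k\ge1$.

On the other hand, apply \eqref{eq:G3} with correlation $t<1$ to the inequality $|e^{\ii x}-e^{\ii x'}|^2\le|x-x'|^2$. Dividing by $1-t$ and letting $t\to1$ gives
\[
 \sum_kk\|\Pi_ke^{\ii Q_n}\|_2^2\le\sum_kk\|\Pi_kQ_n\|_2^2\le C .
\]
For every $K$, the covariance of $G_n$ and $e^{\ii Q_n}$ is therefore at most $\sum_{k=1}^K\|\Pi_kG_n\|_2+CK^{-1/2}$ in modulus. It tends to $0$, and (i) is proved.

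\subsubsection*{Fourth step: tightness}
Assume $(D_1)$ and \eqref{eq:B}, and keep the large value of $m$ in the definition of $w$. Fix $0<\epsilon<1$ and an integer $K$. Below, $C$ depends on neither. Cut $\{1,\dots,n\}$ into $K$ intervals $I$ whose lengths differ by at most one. Let $f=\tr U^2$. By \eqref{eq:rare}, \eqref{eq:hyp} and \eqref{eq:V1}, for any subset $I'$ of one of these intervals,
\begin{equation}\label{eq:lln}
 \Big\|\sum_{i\in I'}(\E_mf)_i\Big\|_2\le C/K+o(1).
\end{equation}
With $U^\epsilon=U\ind{|U|\le\epsilon}$, write $\tilde L_n=M_n+B_n-A_n$. The three processes are the partial sums of the shifts of $U^\epsilon-\E_mU^\epsilon$, of $U\ind{|U|>\epsilon}$ and of $\E_m(\chi(U)-U^\epsilon)$, respectively.

The process $M_n$ is a sum of $m$ martingales. We use Burkholder's inequality \cite[Theorem~21.1]{Burk}: the fourth moment of the maximum of a martingale is at most a constant times the second moment of its predictable quadratic variation plus the sum of the fourth moments of its increments. With \eqref{eq:lln}, it bounds the fourth moment of the oscillation of $M_n$ over $I$ by $C(K^{-2}+\epsilon^2K^{-1})+o(1)$.

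Since $|\chi(U)-U^\epsilon|\le\epsilon^{-2}f$, the oscillation of $A_n$ over $I$ has $L^2$ norm at most $C\epsilon^{-2}/K+o(1)$. So the probability that one of these oscillations exceeds $x$ on some interval is at most
\begin{equation}\label{eq:osc}
 Cx^{-4}(K^{-1}+\epsilon^2)+Cx^{-2}\epsilon^{-4}K^{-1}+o(1).
\end{equation}

The expected number of pairs of jumps of $B_n$ at most $2n/K$ steps apart is bounded by $\epsilon^{-4}n\sum_{1\le j\le2n/K}\E[f_0f_j]$. Each fixed $j$ contributes $o(1)$ by $(D_1)$. When $j$ is so large that $\vartheta_j\le\delta/2$, \eqref{eq:G1}, \eqref{eq:G2} and \eqref{eq:rare} give
\[
 |\mathrm{cov}(f_0,f_j)|\le\sum_{k\ge1}(\vartheta_j/\delta)^k\|f\|_{1+\delta}^2\le C\vartheta_jn^{-2+2\delta}.
\]
By \eqref{eq:lq}, $\sum_{j\le n}\vartheta_j\le Cn^{1-8\delta}$. The expected number of pairs is therefore at most $C\epsilon^{-4}/K+o(1)$. A jump within $2n/K$ steps of an endpoint has probability at most $C\epsilon^{-2}/K+o(1)$.

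Outside these events, $[0,1]$ can be partitioned into intervals with lengths in $(1/K,2/K]$ on which $B_n$ is constant. Outside the event in \eqref{eq:osc} as well, the c\`adl\`ag modulus $w'(\tilde L_n,1/K)$ is at most $Cx$. Let $n\to\infty$, then $K\to\infty$, then $\epsilon\to0$. This verifies the modulus condition of \cite[Theorem~13.2]{Bill}. Finally, $\sup_t|\tilde L_n(t)|$ is tight. For $M_n$ and $A_n$ this is the case $K=1$ above, and $B_n$ has a tight number of jumps whose sizes are tight by \eqref{eq:B}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Let $U_n=W/a_n$. We show that $a_n^{-1}\{S_n(1)-n\mu_n\}$ is tight if and only if the following hold:
\begin{enumerate}[(a)]
\item $\sup_nn\E\tr{U_n}^2<\infty$;
\item condition \eqref{eq:B};
\item $n\{\mu_n/a_n-\E\chi(U_n)\}$ is bounded;
\item $\var(P_n(1))=O(a_n^2)$.
\end{enumerate}
This will prove (i). Indeed, $S_n^*$ comes from a model of the same kind, with $\sigma=1$, $g(y)=y$, and a noise distributed as $W$ and independent of $\{\eta_i\}$. For that model $P_n=0$, and (a)--(c) are unchanged.

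\subsubsection*{Sufficiency and part (ii)}
Condition (a) implies \eqref{eq:A}, and $(D_1)$ holds by Lemma~\ref{lem:joint}. Since $\E[\chi(U_n)\mid\F_{-1}]$ is a function of $X_0$,
\[
 \E[\Pi_k\chi(U_n)\mid\F_{-1}]=\frac{J_k(a_n)}{a_nk!}H_k(X_0).
\]
Thus $R_n-P_n/a_n$ is a martingale. By \eqref{eq:G1} and \eqref{eq:weak}, $\|\Pi\chi(U_n)\|_2=o(n^{-1/2})$. So (a) alone implies
\begin{equation}\label{eq:RP}
 \sup_t|R_n(t)-P_n(t)/a_n|\to0\ \text{ in }L^2,\qquad J_k(a_n)/a_n=o(n^{-1/2}).
\end{equation}
The $T_{n,k}(1)$ are orthogonal. By (d), \eqref{eq:RP} and \eqref{eq:d}, the numbers $J_k(a_n)d_{n,k}/a_n$ are bounded for $k<q$. Hence $P_n/a_n$ is tight with continuous limit points (Appendix~\ref{app:limits}).

By Theorem~\ref{thm:dec}(ii), $L_n$ is tight, and so is the corresponding process $L_n^*$ built from $\{W_i^*\}$. Both have the exponent $\Psi_{n,1}$. Apply Theorem~\ref{thm:dec}(i), with $Q_n$ any linear combination of values of $P_n/a_n$. It follows that
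\[
 (L_n,P_n/a_n)\simeq(L_n^*,P_n/a_n)\quad\text{in }\mathcal D\times\mathcal D .
\]
Addition is continuous at pairs whose second component is continuous. By (c), changing the centring only adds a bounded linear drift. This proves sufficiency and (ii).

\subsubsection*{Necessity}
Assume that $a_n^{-1}\{S_n(1)-n\mu_n\}$ is tight, and put $c=9^{-q}/20$. For large $n$, choose $a_n'$ with $n\E\tr{W/a_n'}^2=c$. Let $\bar a_n=a_n\vee a_n'$ and $\bar U_n=W/\bar a_n$. This array satisfies \eqref{eq:A} and $(D_1)$. Let $\bar R_n$ be the value at $t=1$ of its polynomial part.

We first show that $\bar R_n$ is bounded in $L^2$. Outside an event of probability at most $n\PP(|\bar U_n|>1)\le c$,
\[
 S_n(1)/\bar a_n=n\E\chi(\bar U_n)+\bar R_n+\sum_{i=1}^n\{\chi(\bar U_n)-\E\chi(\bar U_n)-\Pi\chi(\bar U_n)\}_i .
\]
The last sum is bounded in $L^2$ by \eqref{eq:V2}. By tightness, there are $K$ and constants $x_n$ such that $\PP(|\bar R_n-x_n|>K)\le2c$. For an independent copy $\bar R_n'$, we get $\PP(|\bar R_n-\bar R_n'|>2K)\le4c$. But if $\bar R_n\ne0$, the Paley--Zygmund inequality and \eqref{eq:G1} give
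\[
 \PP(|\bar R_n-\bar R_n'|>\|\bar R_n\|_2)\ge9^{-q}/4>4c .
\]
Hence $\|\bar R_n\|_2\le2K$.

We can now apply Theorem~\ref{thm:dec}(i) with $Q_n=\theta\bar R_n$. For each $\theta$,
\begin{equation}\label{eq:cf}
 |\E e^{\ii\theta S_n(1)/\bar a_n}|\le\exp\big(-n\E[1-\cos\theta\bar U_n]\big)+o(1).
\end{equation}
We shall integrate the exponent in $\theta$. It is bounded on compact sets, uniformly in $n$, and
\[
 \frac1{\theta_0}\int_0^{\theta_0}(1-\cos\theta x)\,\mathrm d\theta\ge\frac17\tr{\theta_0x}^2 .
\]
Suppose that $\bar a_n/a_n\to\infty$ along a subsequence. Then the left side of \eqref{eq:cf} tends to $1$ for each $\theta$ along it. Integration gives $n\E\tr{\bar U_n}^2\to0$, whereas this quantity eventually equals $c$. So $\bar a_n/a_n$ is bounded, and (a) follows.

Given $\epsilon\in(0,1)$, tightness provides $\theta_0>0$ such that the left side of \eqref{eq:cf} is at least $1-\epsilon$ for $\theta\le\theta_0$. Integration and Fatou's lemma give $\limsup_nn\PP(|\bar U_n|>1/\theta_0)\le-7\log(1-\epsilon)$. This proves (b).

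By \eqref{eq:G1} and \eqref{eq:rare}, $|J_k(a_n)-J_k(\bar a_n)|\le Ca_nn^{-1+\delta}$, while $d_{n,k}\le Cn^{1-4\delta}$. So (d) follows from \eqref{eq:RP}, applied to $\bar U_n$, and from the bound on $\bar R_n$. Now $L_n(1)$ and $R_n(1)$ are both tight, which forces (c). \qed

\subsection{Proof of Theorem~\ref{thm:stable}}
Conditions (a)--(c) hold because the i.i.d.\ sums converge. The function $x^{-2}\E[W^2\wedge x^2]$ bounds $\PP(|W|>x)$ and is regularly varying with index $-\kappa$ \cite[Section~XVII.5]{Feller}. By (a) and Karamata's theorem,
\[
 n\E[|U_n|^r\ind{|U_n|\le1}]\le C\quad(r>\kappa),\qquad
 n\E[|U_n|^r\ind{|U_n|>1}]\le C\quad(r<\kappa).
\]
If $\kappa\le1$, the first bound with $r=1+\delta$ and \eqref{eq:G1} give $|J_k(a_n)|\le Ca_nn^{-1+\delta}$. If $\kappa>1$, the second bound with $1<r<\kappa\wedge(1+\delta)$ gives $|J_k(a_n)-J_k|\le Ca_nn^{-1+\delta}$.

Use \eqref{eq:d} and $\sqrt n=o(a_n)$. If $\kappa\le1$ or $\tau=\infty$, we obtain $\|\sup_t|P_n(t)|\|_2=o(a_n)$. Otherwise
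\[
 \Big\|\sup_t\Big|P_n(t)-\frac{J_\tau}{\tau!}T_{n,\tau}(t)\Big|\Big\|_2=o(a_n+d_{n,\tau}).
\]
In cases (i) and (ii), condition (d) holds and Theorem~\ref{thm:main}(ii) gives the result. In case (iii), Theorem~\ref{thm:dec}(ii), (c) and \eqref{eq:RP} show that $S_n-[n\,\cdot]\E W-P_n$ is uniformly $O_P(a_n)$, which is negligible. \qed

\subsection{Proof of Theorem~\ref{thm:cov}}
Note that $\sqrt n=o(b_{n,s})$. Terms of order $o_P(b_{n,s})$ will be absorbed in $b_{n,s}\mathcal L_{n,s}$.

\subsubsection*{Removing the truncation}
Let $r'=r\wedge(1+\delta)$. Assumption~\ref{ass:cov} gives $\|U_n-\chi(U_n)\|_{r'}\le Cn^{-1+\delta}$ and $n\E|U_n-\chi(U_n)|\le C$. By \eqref{eq:G1} and \eqref{eq:V1}, $\sum_{i\le n}\Pi(U_{n,i}-\chi(U_{n,i}))\to0$ in $L^2$. Put
\[
 \mathcal L_n^\circ=\sum_{i=1}^n(U_{n,i}-\E U_n-\Pi U_{n,i}),\qquad F(x)=e^{\ii\theta\cdot x}-1-\ii\theta\cdot x .
\]
Theorem~\ref{thm:dec}(i), applied with $2m-1$ in place of $m$, gives
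\begin{equation}\label{eq:cfcov}
 \E e^{\ii Q_n+\ii\theta\cdot\mathcal L_n^\circ}=\E[e^{\ii Q_n}]\exp\big(n\E[F(\Sigma_{2m-1})-F(\Sigma_{2m-2})]\big)+o(1).
\end{equation}
The exponent is bounded by $C(|\theta|^2+|\theta|^r)$, so $\mathcal L_n^\circ$ is tight. The same argument applied to $W/b_{n,s}$ shows that
\begin{equation}\label{eq:mean}
 \sum_{i=1}^n(W_i-\mu-\Pi W_i)=O_P(b_{n,s}).
\end{equation}

\subsubsection*{Clusters}
We again drop the index $n$. For $|j|\ge m$ and $K\ge1$,
\[
 n\E[|U_0|\tr{U_j}]\le Kn\E[\tr{U_0}\tr{U_j}]+CK^{1-r},
\]
so the left side tends to $0$. For $k,l\ge0$, let $\Omega_{k,l}$ be the event that $0$ is the first index in $[-k,l]$ at which $|U_j|$ is maximal. Set
\[
 e(k,l)=\E[F(U_{-k}+\dots+U_l)\mathbf 1_{\Omega_{k,l}}].
\]
By stationarity, $\E F(\Sigma_N)=\sum_{k+l=N-1}e(k,l)$. With $k'=k\wedge(m-1)$ and $l'=l\wedge(m-1)$, we claim that
\begin{equation}\label{eq:short}
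 e(k,l)=e(k',l')+o(1/n).
\end{equation}
We use $|F(x+x')-F(x)|\le C|x'|\tr{|x|+|x'|}$. On $\Omega_{k,l}$, the two values of $F$ differ by at most
\[
 C\sum_j|U_j|\tr{U_0}\le C\sum_j|U_0|\tr{U_j},
\]
where $j$ runs over the indices in $[-k,l]$ with $|j|\ge m$. On $\Omega_{k',l'}\setminus\Omega_{k,l}$, one of these indices has $|U_j|\ge|U_0|$. The value of $F$ at the shorter sum is then at most $C|U_0|\tr{U_0}\le C|U_0|\tr{U_j}$ in modulus. This proves \eqref{eq:short}.

After \eqref{eq:short} is applied, all terms in the exponent of \eqref{eq:cfcov} cancel except $e(m-1,m-1)$. The exponent is therefore $n\E F(\tilde U_n)+o(1)$. Since $\E|\tilde U_n|=o(n^{-1/2})$, the characteristic function of $\sum_{i\le n}(\tilde U^*_{n,i}-\E\tilde U_n)$ is also $\exp(n\E F(\tilde U_n))+o(1)$. Taking for $Q_n$ a linear combination of the $T_{n,k}(1)/d_{n,k}$, we obtain the last assertion of the theorem for $\mathcal L_n^\circ$.

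\subsubsection*{The polynomial part}
By \eqref{eq:wick}, the partial sums of a Wick monomial are $O_P(\sqrt n)$ if one of its factors generates a sequence with bounded spectral density. Under short memory, this applies to every monomial in $\Pi V_{0,s}$ and $\Pi W$.

Assume long memory. By Lemma~\ref{lem:joint}, $X_0$, $X_s$ and the coordinates of $\xi_0,\xi_s$ are linearly independent. Let $N$ be the element of their span which has covariance $u$ with $X_0$, $v$ with $X_s$, and $0$ with the other four. The Cameron--Martin formula gives
\[
 \Lambda_s(u,v)=\E\big[V_{0,s}\,e^{N-\E N^2/2}\big]=\sum_{k\ge0}\frac1{k!}\E\big[\Pi_kV_{0,s}\;\wick{N^k}\big].
\]
The series converges for all $u,v$ by \eqref{eq:G1}. For centred jointly Gaussian variables, $\E[\wick{G_1\cdots G_k}\;\wick{N^k}]=k!\prod_i\E[G_iN]$. Therefore
\[
 \Lambda_s(u,v)=\sum_{a,b}\lambda_{a,b}u^av^b,
\]
where $\lambda_{a,b}$ is the coefficient of $\wick{X_0^aX_s^b}$ in $\Pi_{a+b}V_{0,s}$. All other monomials contain a noise variable and contribute $O_P(\sqrt n)$.

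For $a+b=k$, the difference $\wick{X_0^aX_s^b}-H_k(X_0)$ is a sum of monomials containing the factor $X_s-X_0$. Under \eqref{eq:R}, its partial sums are $O_P(\sqrt n)$. In any case they are $o_P(d_{n,k})+O_P(\sqrt n)$, because $\rho_{j+1}/\rho_j\to1$ makes its covariance at lag $j$ equal to $o(\rho_j^k)$. With either definition of $\tau_s$, the orders $k<\tau_s$ thus contribute $O_P(\sqrt n)$. By \eqref{eq:d},
\begin{equation}\label{eq:poly}
 \sum_{i=1}^n\Pi V_{i,s}=\lambda_sT_{n,\tau_s}(1)+o_P(d_{n,\tau_s})+O_P(\sqrt n).
\end{equation}

\subsubsection*{The sample mean}
Each $\Pi_kW-J_kH_k(X_0)/k!$ generates a martingale difference sequence. So \eqref{eq:mean} gives
\[
 n(\bar W_n-\mu)=\frac{J_\tau}{\tau!}T_{n,\tau}(1)+o_P(d_{n,\tau})+\Delta_n,\qquad\Delta_n=O_P(b_{n,s}).
\]
The first two terms are omitted under short memory or if $\tau=\infty$. We have $d_{n,\tau}=o(n)$, and hence $\Delta_n=o_P(n)$ by the ergodic theorem. Squaring yields
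\[
 n(\bar W_n-\mu)^2=\frac1n\Big(\frac{J_\tau}{\tau!}T_{n,\tau}(1)\Big)^2+o_P(d_{n,\tau}^2/n)+o_P(b_{n,s}).
\]
Finally, $n\hat\gamma_n(s)=\sum_{i=1}^nV_{i,s}-n(\bar W_n-\mu)^2+o_P(1)$. Together with \eqref{eq:poly}, this proves \eqref{eq:cov} with $\mathcal L_n=\mathcal L_n^\circ+o_P(1)$. \qed

\subsection{Proof of Corollary~\ref{cor:cov}}
By Breiman's lemma and \eqref{eq:prod}, the tail of $W$ is negligible compared with that of $g(Y_0)g(Y_s)$. Hence $V_{0,s}$ has the same tail asymptotics as this product, and Karamata's theorem gives Assumption~\ref{ass:cov} for $1<r<\alpha/p$.

Let $A_{i,s}=\{|Y_iY_{i+s}|^p>\epsilon b_{n,s}\}$. It is enough to prove that $\PP(A_{i,s}\cap A_{i',s'})=o(1/n)$ for $(i,s)\ne(i',s')$. This gives $(D_1)$, and shows that $n\PP(U_n\in\cdot)$ converges vaguely to a homogeneous measure carried by the axes. The classical theorem for i.i.d.\ vectors then gives independent stable limits.

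If $i+s>i'+s'$, then $Z_{i+s}$ is independent of $A_{i',s'}$. For each $K$,
\[
 \PP(A_{i,s}\cap A_{i',s'})\le\PP(|Z_0|>K)\PP(A_{i',s'})+\PP\big((K|Y_0|\sigma_s)^p>\epsilon b_{n,s}\big).
\]
The last term is $o(1/n)$ by \eqref{eq:prod}. We conclude by letting $K\to\infty$.

If $i+s=i'+s'=l$, then $i\ne i'$, and the intersection implies that $(G|Z_l|)^p>\epsilon(b_{n,s}\wedge b_{n,s'})$, where
\[
 G=\sigma_l(\sigma_i\vee\sigma_{i'})(|Z_i|\wedge|Z_{i'}|)
\]
is independent of $Z_l$. The last factor has all moments of order less than $2\alpha$. So $G$ has a moment of order larger than $\alpha$, by H\"older's inequality, together with independence if there is no leverage. By Breiman's lemma and \eqref{eq:prod}, the probability is again $o(1/n)$. \qed

\appendix
\section{Gaussian sequences}

\subsection{Hypercontractivity}
The facts in this subsection are in \cite[Chapters~3--5]{Janson}. For $1<r\le2$ and a polynomial $Q$ of degree at most $k$,
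\begin{equation}\label{eq:G1}
 \|\Pi_kf\|_2\le(r-1)^{-k/2}\|f\|_r,\qquad\|Q\|_4\le3^{k/2}\|Q\|_2 .
\end{equation}
Let $\mathcal E$ and $\mathcal E'$ be Gaussian spaces. Their maximal correlation $\vartheta$ is the supremum of the correlations between an element of one and an element of the other. Conditioning on $\mathcal E'$ commutes with $\Pi_k$. If $f$ is $\mathcal E$-measurable and $f'$ is $\mathcal E'$-measurable, then
\begin{equation}\label{eq:G2}
\begin{gathered}
 \|\E[\Pi_kf\mid\mathcal E']\|_2\le\vartheta^k\|\Pi_kf\|_2,\qquad
 \|\E[f\mid\mathcal E']\|_2\le\|f\|_{1+\vartheta^2},\\
 \E|ff'|\le\|f\|_{1+\vartheta}\|f'\|_{1+\vartheta}.
\end{gathered}
\end{equation}
If $f'$ is the function $f\in L^2$ evaluated at $t\xi+\sqrt{1-t^2}\,\xi''$, where $\xi''$ is an independent copy of $\xi$, then Mehler's formula reads
\begin{equation}\label{eq:G3}
 \E[f\overline{f'}]=\sum_{k\ge0}t^k\|\Pi_kf\|_2^2 .
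\end{equation}

\subsection{Variance and maximal inequalities}
Let $\vartheta_j$ be the maximal correlation between a window and its shift by $j$. The cross-covariances of the elements of a basis are finite combinations of shifts of $\rho_j$, $c_j$, $c_{-j}$ and $\ind{j=0}$, with $c_j=0$ for $j\le0$. Since $q\ge2$,
\begin{equation}\label{eq:lq}
 \sum_j\vartheta_j^q<\infty .
\end{equation}
Let $f\in L^2$ be measurable with respect to the window, and let $I\subset\mathbb Z$ be finite. As in \cite{Arcones}, \eqref{eq:G2} gives $|\mathrm{cov}(f_0,f_j)|\le\sum_{k\ge1}\vartheta_j^k\|\Pi_kf\|_2^2$. By \eqref{eq:lq} and H\"older's inequality, with $C$ depending only on the window,
\begin{align}
 \Big\|\sum_{i\in I}(f_i-\E f)\Big\|_2&\le C|I|^{1-4\delta}\|f\|_2,\label{eq:V1}\\
 \Big\|\sum_{i\in I}(f_i-\E f)\Big\|_2&\le C|I|^{1/2}\|f\|_2\qquad\text{if }\Pi f=0 .\label{eq:V2}
\end{align}
If a stationary sequence satisfies $\|\sum_{i\le N}f_i\|_4\le K\sqrt N$ for all $N\le n$, then splitting each sum into dyadic blocks gives
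\begin{equation}\label{eq:chain}
 \Big\|\max_{N\le n}\Big|\sum_{i\le N}f_i\Big|\Big\|_4\le\sum_{2^l\le n}(n2^{-l})^{1/4}K2^{l/2}\le CK\sqrt n .
\end{equation}
Finally, let $f=\wick{G^1\cdots G^k}$, where the shifts $\{G^1_i\}$ have a bounded spectral density. Their covariance matrices then have bounded operator norms. Symmetrization of tensors is a contraction, so
\begin{equation}\label{eq:wick}
 \Big\|\sum_{i=1}^nf_i\Big\|_2^2\le k!\,\Big\|\sum_{i=1}^nG_i^1\otimes\dots\otimes G_i^k\Big\|^2
 \le C\sum_{i=1}^n\|G_i^2\otimes\dots\otimes G_i^k\|^2\le Cn .
\end{equation}

\subsection{Limit theorems}\label{app:limits}
We have $\var(T_{n,k}(1))=k!\sum_{|j|<n}(n-|j|)\rho_j^k$. Under Assumption~\ref{ass:model}, summability or regular variation of $\rho$ gives
\begin{equation}\label{eq:d}
\begin{gathered}
 d_{n,k}^2\le C\{\var(T_{n,k}(1))+n\},\qquad d_{n,k}\le Cn^{1-4\delta},\\
 d_{n,k}=o(d_{n,l})+O(\sqrt n)\quad(k>l).
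\end{gathered}
\end{equation}
By \eqref{eq:G1}, $\|\sum_{i\le N}H_k(X_i)\|_4\le Cd_{n,k}\sqrt{N/n}$ for $N\le n$. By Kolmogorov's criterion, $T_{n,k}/d_{n,k}$ is tight with continuous limit points. By \eqref{eq:chain}, its supremum is bounded in $L^4$.

Assume long memory. If $k(1-H)<1/2$, then $d_{n,k}\sim Cn\rho_n^{k/2}$, and $T_{n,k}/d_{n,k}$ converges to a nonzero multiple $\mathcal R_k$ of the Hermite process of order $k$ and self-similarity index $1-k(1-H)$ \cite{DoMa,Taqqu}. The convergence is joint in such $k$ \cite{BT}. If $k(1-H)=1/2$ and $d_{n,k}/\sqrt n\to\infty$, the limit $\mathcal R_k$ is a nonzero multiple of Brownian motion \cite{BM}. In all remaining cases, and under short memory, $d_{n,k}=O(\sqrt n)$.

\end{document}
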